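# Quantum kinks beyond the Born approximation: the Heisenberg field of (1+1) dimensional λψ⁴ theory at long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasone and Jizba obtained the classical kink of $\lambda\psi^4$ theory by formally summing the tree diagrams of a boson-transformed Heisenberg field. We determine this field non-perturbatively, without ultraviolet or volume cutoff, for times up to $\hbar^{-1+\delta}$ with any $\delta>0$. The initial meson field may be in its vacuum or in a thermal state. Acting on the condensate, the field equals $v\tanh[\omega_0(x-t\hat u)/2]$ up to a vanishing error, where $\hat u$ is an explicit Gaussian velocity operator. In this range the order parameter is the classical kink if and only if $t\ll\hbar^{-1/2}$. At later times it is a Gaussian average of kinks. Earlier rigorous results were obtained with a spatial cutoff and reached only $t\ll\hbar^{-1/4}$.

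## I. Introduction

A topological defect is a macroscopic object made out of a quantum field. One wants to know how its classical profile arises from the quantum dynamics, and for how long that profile describes the state.

The boson transformation of Umezawa and collaborators [2] treats the defect as an inhomogeneous condensate, produced by a c-number shift of a free field. Blasone and Jizba [1] put this method in closed-time-path form and recovered the $\lambda\psi^4$ kink in the Born approximation. They also resummed a high-temperature series, with a complex result. Their calculation is formal and does not estimate the neglected terms.

Rigorous classical limits for coherent states go back to Hepp [3,4]. Ammari, Malartre and Zerzeri [5] recently obtained an expansion to all orders for spatially cut-off $P(\phi)_2$ models, valid below the Ehrenfest time $\log(1/\hbar)$. Soliton sectors were constructed in [6]. The closest result on their dynamics is due to Stuart [7]. With a spatial cutoff and at zero temperature, he proved that the dynamics linearized about the kink is accurate in norm for $t\ll\hbar^{-1/4}$. In all these time ranges the uncertainty in the position of the kink stays far below its width.

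Collective-coordinate arguments [2,8] predict that this uncertainty eventually smears the mean profile. Broadening has been seen in simulations [9], with a decay time inversely proportional to the coupling in the sine-Gordon case. One-loop profiles of a kink at a fixed position are also known [10]. We know of no proof of the long-time behaviour in the continuum field theory.

We give such a proof, at zero and at positive temperature, and obtain a closed form for the field operator itself. The method extends the energy argument for the stability of classical kinks [11], with relative entropy in place of energy as in Yau's method [12]. We also use IMS localization [13], and a splitting of the field into a Gaussian part and a regular shift, similar to that of Barashkov and Gubinelli [14].

The paper is organized as follows. Section II defines the condensate and states the result. Section III proves that the condensate is stable. Section IV derives its motion and discusses the order parameter. Section V contains our conclusions. Four technical points are proved in the Appendices.

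## II. The kink as a condensate

### A. The model

The Lagrangian is $\frac12(\partial\psi)^2-\frac\lambda4(\psi^2-v^2)^2$, with meson frequency $\omega_0=\sqrt{2\lambda}\,v$. We measure lengths and times in units of $2/\omega_0$, and energies and the temperature $T$ in units of $\hbar\omega_0/2$. Put
$$\psi=v\Phi,\qquad \Phi=\varepsilon\varphi,\qquad \varepsilon^2=\hbar/v^2=2\lambda\hbar/\omega_0^2 .$$
Then $\varphi$ and its momentum $\pi$ are canonical. The classical kink is $\Phi=\tanh x$, with mass $M/\varepsilon^2$, where $M=\int\mathrm{sech}^4x\,dx=4/3$.

We impose $\varphi(x+\ell)=-\varphi(x)$ and later send $\ell\to\infty$ at fixed $\varepsilon$. Throughout, $\varepsilon$ is small and $\ell\ge1/\varepsilon$. Spatial integrals, the product $(\cdot,\cdot)$ and the $L^2$ norm $\|\cdot\|$ refer to one period.

Let $\omega=(4-\partial^2)^{1/2}$. Fock space is $L^2(\gamma)$, where $\gamma$ is the Gaussian measure of covariance $(2\omega)^{-1}$. The free Hamiltonian has the form $\frac12\int\|\nabla\Psi\|^2d\gamma$, with $\nabla=\delta/\delta\varphi$. The full Hamiltonian is
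$$H=H_0+V,\qquad V=\int :\!\varepsilon^{-2}U(\varepsilon\varphi)-2\varphi^2\!:dx,\qquad U(y)=\tfrac12(1-y^2)^2 .$$
Here $V=\lim_{s\to0}V_s$, where $V_s$ is built from $\varphi_s=e^{s\partial^2}\varphi$ with the infinite-volume Wick constant $c_s=\int e^{-2sk^2}dk/(4\pi\omega_k)$.

We use the following standard facts [15]. The operator $H$ is essentially self-adjoint on $D(H_0)\cap D(V)$, and $H-\frac12H_0$ is bounded below. The vectors in the form domain of $H_0$ that lie in every $L^p$, $p<\infty$, are a form core for $H$. Our identities are computed on this core and extended by continuity. The momentum $P=-\int\pi\varphi'$ commutes with $H$, and $|P|\le H_0$.

### B. The boson transformation at a finite initial time

In [1] the Heisenberg and interaction pictures coincide at $t_i=-\infty$, and the shift is a real exponential. The resulting retarded integrals exist only by analytic continuation: Appendix C of [1] requires $\int_0^\infty e^{-\mu y}\sinh y\,dy$ with $\mu<1$. We therefore keep $t_i=0$ and shift the free field by the Cauchy data of the kink, in its rest frame.

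Fix a smooth antiperiodic function $K$ with $|K|\le1$. We take it equal to $\tanh x$ for $|x|\le\ell/4$, and equal to $\tanh x+O(e^{-c\ell})$, with all derivatives, for $|x|\le\ell/2$. Set $K_a=K(\cdot-a)$ and
$$W_a=e^{-i\pi(K_a)/\varepsilon},\qquad W_a^*\Phi W_a=\Phi+K_a,\qquad a\in\mathbb R/2\ell\mathbb Z .$$
Let $\rho_T$ be the Gibbs state of $H_0$, which is the vacuum if $T=0$. The kink condensate is
$$\rho=W_0\rho_TW_0^* .$$
We write $\langle B\rangle=\lim_{\ell\to\infty}\mathrm{Tr}\,\rho B$. Appendix D shows that this limit exists for the observables used below.

### C. The Heisenberg field in closed form

Let $\Phi(f,t)=e^{itH}\Phi(f)e^{-itH}$, and define
$$\hat u=-\frac\varepsilon M\,\pi(K'),\qquad k_f(a)=\int f(x)\tanh(x-a)\,dx .$$
In the condensate, $\hat u$ is a centred Gaussian variable. The covariance of $\pi$ is $\frac\omega2\coth\frac{\omega}{2T}$, and the Fourier transform of $\mathrm{sech}^2x$ is $\pi k/\sinh(\pi k/2)$. Hence $\langle\hat u^2\rangle=\varepsilon^2\sigma_T^2$, with
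$$\sigma_T^2=\frac{9\pi}{64}\int_{-\infty}^\infty\frac{k^2\,\omega_k}{\sinh^2(\pi k/2)}\coth\frac{\omega_k}{2T}\,dk. \tag{1}$$
At $T=0$ the factor $\coth$ is replaced by 1.

**Theorem.** *Fix $T\ge0$ and $0<\delta\le1$. There is a constant $C$ such that the following holds for all small $\varepsilon$. Let $L=\varepsilon^{-2+\delta}$ and $|t|\le L$. Let $f$ be real, smooth and supported in $[-L,L]$, with $\|f\|_{L^1}+\|f\|\le1$. Then, for every $F:\mathbb R\to\mathbb C$ with $|F|\le1$ and Lipschitz constant at most 1,*
$$\Big\langle\big|F(\Phi(f,t))-F(k_f(t\hat u))\big|^2\Big\rangle^{1/2}\le C\varepsilon^{\delta/9}, \tag{2}$$
*where $|B|^2=B^*B$. The order parameter satisfies*
$$\big|\langle\Phi(f,t)\rangle-\langle k_f(t\hat u)\rangle\big|\le C\varepsilon^{\delta/9}. \tag{3}$$

By Appendix D it suffices to prove (2) and (3) at $\ell=10L$. We fix this value in Sections III and IV and put
$$\Lambda=\log\ell,\qquad \kappa=\varepsilon\sqrt\ell=\sqrt{10}\,\varepsilon^{\delta/2}.$$
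Thus $\varepsilon\le\kappa^2$, and $\kappa\Lambda^n\to0$ for every $n$. Constants $c,C$, including those implied by $\lesssim$, depend only on $T$ and $\delta$ unless a subscript indicates otherwise.

## III. Stability of the condensate at zero and finite temperature

### A. The free energy

Put $s=\ell^{-200}$ and $H_s=H_0+V_s$, and let a bar denote smoothing by $e^{s\partial^2}$. Then $c_s\lesssim\Lambda$. Appendix A proves
$$H\ge(1-\ell^{-4})H_s-3. \tag{4}$$
We use $H_s$ only in estimates. The dynamics is always generated by $H$.

For a density matrix $\tau$ with entropy $S(\tau)$, define
$$D(\tau)=\mathrm{Tr}\,\tau H_0-TS(\tau)-\mathcal F_0\ge0,$$
where $\mathcal F_0\le0$ is the free energy of $\rho_T$. Appendix B proves two facts about $D$. First, the law of $\varphi$ in $\tau$ can be realized as
$$\varphi=G+Z,\qquad \mathbb E\|Z\|_{H^{1/2}}^2\lesssim D(\tau), \tag{5}$$
where $G$ has the Gaussian law of $\varphi$ in $\rho_T$. Second,
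$$\mathrm{Tr}\,\tau\varphi(g)^2\lesssim\|g\|^2(1+D),\qquad \mathrm{Tr}\,\tau H_0\lesssim\ell+D,\qquad \mathrm{Tr}\,\tau\frac{P^2}{\ell+|P|}\lesssim1+D. \tag{6}$$

Expanding about $K_a$ gives
$$W_a^*H_sW_a=M\varepsilon^{-2}+o(1)+H_0+3\int(\bar K_a^2-1):\!\bar\varphi^2\!:+\,N_a, \tag{7}$$
$$N_a=\varphi(e_a)+\int\Big(2\varepsilon\bar K_a:\!\bar\varphi^3\!:+\tfrac12\varepsilon^2:\!\bar\varphi^4\!:\Big).$$
Here $\|e_a\|\le1$, because $K''-U'(K)=O(e^{-c\ell})$ and $\bar K-K=O(s)$.

The same identity without bars holds for $H$. In $\rho_T$ its last two terms have expectation $O(1+\kappa^2)$. Call $\tau$ *admissible* if it is obtained from $\rho$ by a unitary $e^{iaP-itH}$. Such a state has the energy and entropy of $\rho$, so (4) gives
$$\mathrm{Tr}\,\tau H_s-TS(\tau)\le M\varepsilon^{-2}+\mathcal F_0+C. \tag{8}$$

### B. The collective coordinate

Let $d=\min_a\|\bar\Phi-K_a\|$, and let $r>0$ be a small constant, fixed in Section III.C. We have $\|K_a-K_b\|\ge c\min(1,|a-b|)$. Also, the function $a\mapsto(\bar\Phi-K_a,K_a')$ has derivative $\|K'\|^2-(\bar\Phi-K_a,K_a'')$, which is close to $M$ when $\|\bar\Phi-K_a\|$ is small.

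It follows that for $d<4r$ the minimum is attained at a unique point $X$, which depends smoothly on $\varphi$, with
$$\nabla X=-\frac{\varepsilon\bar K_X'}{\|K'\|^2-(\bar\Phi-K_X,K_X'')}. \tag{9}$$
Moreover, whenever $\|\bar\Phi-K_a\|<4r$,
$$\tfrac M2|X-a|\le|(\bar\Phi-K_a,K_a')|\le2M|X-a|. \tag{10}$$
We set $X=0$ for $d\ge4r$.

Choose $n\lesssim\ell/\varepsilon$ smooth functions $g_j$ on $\mathbb R/2\ell\mathbb Z$, supported in $|a-a_j|\le\varepsilon$, with $\sum g_j^2=1$ and $\sum g_j'^2\lesssim\varepsilon^{-2}$. Let $\vartheta(d)$ increase smoothly from $0$ for $d\le r$ to $\pi/2$ for $d\ge2r$. Put
$$\chi_j=\cos\vartheta(d)\,g_j(X),\qquad \chi_*=\sin\vartheta(d).$$
Their squares sum to 1. Since $\|\nabla d\|$ and $\|\nabla X\|$ are $O(\varepsilon)$, the IMS formula gives
$$H_s=\sum\chi H_s\chi-\tfrac12\sum\|\nabla\chi\|^2\ge\sum\chi H_s\chi-C. \tag{11}$$

Write $K_j,W_j$ for $K_{a_j},W_{a_j}$. Define weights and normalized states by
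$$p_j\tau_j=W_j^*\chi_j\tau\chi_jW_j,\qquad p_*\tau_*=\chi_*\tau\chi_* .$$
The map $\Psi\mapsto\big((W_j^*\chi_j\Psi)_j,\chi_*\Psi\big)$ is an isometry, and discarding off-diagonal blocks cannot lower the entropy. Therefore
$$S(\tau)\le\sum_jp_jS(\tau_j)+p_*S(\tau_*)+\log(n+1). \tag{12}$$

### C. Configurations near a kink

We claim that
$$\mathrm{Tr}\,\tau_jW_j^*H_sW_j-TS(\tau_j)\ge M\varepsilon^{-2}+\mathcal F_0+\tfrac1{16}D(\tau_j)-C\Lambda. \tag{13}$$
By translation we may take $a_j=0$. In the state $\tau_j$ the support of $\chi_j$ and (10) give, with certainty,
$$\varepsilon\|\bar\varphi\|\le3r,\qquad |(\bar\varphi,K')|\le C. \tag{14}$$

*The quadratic term.* By (14), the quadratic term in (7) is at least $\frac12(\bar\varphi,B_0\bar\varphi)-C$, where
$$B_0=6(\bar K^2-1)+4\,K'(K',\cdot).$$
We have dropped the Wick constant, which contributes positively.

On the line, $-\partial^2+4-6\,\mathrm{sech}^2x$ has the zero mode $\mathrm{sech}^2x$, and the rest of its spectrum lies in $[3,\infty)$. The rank-one term lifts the zero eigenvalue to $4M>3$. A spatial partition of unity at scale $\ell$ then gives $\omega^2+B_0\ge2$ on the circle. Since also $B_0\ge-6$,
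$$\omega^2+B_0\ge\tfrac14(\omega^2-6)+\tfrac34\cdot2=\tfrac14\omega^2 .$$

Put $B=\frac87e^{s\partial^2}B_0e^{s\partial^2}$. For $0\le\theta\le1$ we have $\omega_\theta^2:=\omega^2+\theta B\ge\omega^2/7$. The free energy of $H_0+\frac\theta2(\varphi,B\varphi)$ has $\theta$-derivative $\frac12\mathrm{Tr}\,BC_\theta$, where
$$C_\theta=(2\omega_\theta)^{-1}\coth(\omega_\theta/2T)\lesssim\omega^{-1}$$
by operator monotonicity. As $B_0\ge-6(1-\bar K^2)$, this derivative is at least $-Cc_s\int(1-\bar K^2)\ge-C\Lambda$. The Gibbs variational principle now yields
$$\mathrm{Tr}\,\tau_j\,\tfrac12(\bar\varphi,B_0\bar\varphi)\ge-\tfrac78D(\tau_j)-C\Lambda. \tag{15}$$

*The remaining terms.* With the splitting (5),
$$:\!\bar\varphi^3\!:\;=(\bar G^3-3c_s\bar G)+3(\bar G^2-c_s)\bar Z+(2\bar G+\bar\varphi)\bar Z^2 .$$
The first term has mean zero. For the others we use
$$\varepsilon|\bar G^2-c_s||\bar Z|\le r\bar Z^2+r^{-1}\varepsilon^2(\bar G^2-c_s)^2,$$
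$$\varepsilon|\bar G|\bar Z^2\le r\bar Z^2+2r^{-1}\varepsilon^2\bar G^2(\bar\varphi^2+\bar G^2),$$
$$\varepsilon\int|\bar\varphi|\bar Z^2\le\varepsilon\|\bar\varphi\|\,\|\bar Z\|_{L^4}^2\le Cr\|Z\|^2_{H^{1/2}} .$$
The last line follows from (14) and the Sobolev inequality.

The quartic term satisfies $\frac12:\!\bar\varphi^4\!:\;\ge\frac14\bar\varphi^4-8c_s^2$. It therefore absorbs the term in $\bar G^2\bar\varphi^2$, at the cost of a multiple of $\bar G^4$. Finally, $\mathbb E\varphi(e_0)=\mathbb E(Z,e_0)\ge-r\mathbb E\|Z\|^2-r^{-1}$. Altogether,
$$\mathrm{Tr}\,\tau_jN_0\ge-C_1rD(\tau_j)-C_r\Big(1+\varepsilon^2\,\mathbb E\!\int(\bar G^4+c_s^2)\Big),$$
with $C_1$ independent of $r$. The bracket is $1+O(\kappa^2\Lambda^2)$. We now fix $r$ so that $C_1r\le1/16$. Together with (7) and (15), this proves (13).

### D. Configurations far from every kink

Put $\nu_k^2=\omega_k^2-4e^{-2sk^2}\ge k^2$ and
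$$A=H_0-2\|\bar\varphi\|^2+\tfrac12\sum_k(\omega_k-\nu_k).$$
The constant is $O(\ell\Lambda)$. The operator $A$ is a sum of oscillators of frequencies $\nu_k$, with ground energy zero, and
$$\langle\Psi,A\Psi\rangle=\tfrac12\int\big\|\nabla\Psi+((\nu-\omega)\varphi)\Psi\big\|^2d\gamma,\qquad |P|\le A. \tag{16}$$
For the last inequality, note that the modes $\pm k$ form an isotropic planar oscillator. Their contribution to $P$ is $k$ times its angular momentum, which is bounded by the number of its quanta.

For $0<\eta<1$,
$$:\!U(\bar\Phi)\!:\;=U(\bar\Phi)-\varepsilon^2c_s(3\bar\Phi^2-1)+\tfrac32\varepsilon^4c_s^2\ge(1-\eta)U(\bar\Phi)-C_\eta\varepsilon^2\Lambda .$$
For a single oscillator and $0\le b\le\nu^2$,
$$\tfrac12(p^2+\nu^2z^2-\nu)\ge\tfrac12bz^2-b/(2\nu).$$
Apply this to $(1-\eta)A$ with $b_k=\mu_ke^{-2sk^2}$, where $\mu_k=R^2k^2/(R^2+k^2)$. We obtain
$$H_s\ge\eta A+(1-\eta)\varepsilon^{-2}\mathcal E_R(\bar\Phi)-C_{\eta,R}\,\ell\Lambda,\qquad \mathcal E_R(y)=\tfrac12(y,\mu y)+\int U(y).$$

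Appendix C provides $R,c_1>0$ such that $\mathcal E_R\ge M+c_1$ wherever $d\ge r$. Fix $\eta$ with $(1-\eta)(M+c_1)\ge M+c_1/2$. Since $\nu_k\ge|k|$, the free energy of $\eta A/2$ is at least $-C\ell$. Using $\ell\Lambda=o(\varepsilon^{-2})$ and $\mathcal F_0\le0$, we find
$$\mathrm{Tr}\,\tau_*H_s-TS(\tau_*)\ge M\varepsilon^{-2}+\mathcal F_0+c\,(\varepsilon^{-2}+\mathrm{Tr}\,\tau_*A). \tag{17}$$

Combining (8), (11), (12), (13) and (17) gives the stability estimate. For every admissible $\tau$,
$$\sum_jp_jD(\tau_j)+p_*\big(\varepsilon^{-2}+\mathrm{Tr}\,\tau_*A\big)\lesssim\Lambda. \tag{18}$$

## IV. Motion of the kink

### A. The position operator

By (6) and (18) the mesons carry momentum of order at most $\sqrt{\ell\Lambda}$, whereas the kink has momentum of order $1/\varepsilon$. The velocity of the kink should therefore be close to the conserved operator $\alpha P$, where $\alpha=\varepsilon^2/M$. We now prove this.

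Write $\|B\|_\rho^2=\mathrm{Tr}\,\rho B^*B$ and $B(t)=e^{itH}Be^{-itH}$. Let $q\in(\pi/\ell)\mathbb Z$ with $|q|\le\sqrt\ell$. Take a smooth cutoff $0\le\zeta(d)\le1$, equal to 1 for $d\le2r$ and to 0 for $d\ge3r$. Define
$$\Theta=\zeta(d)\,e^{iqX},\qquad \Gamma(t)=\mathrm{Tr}\,\rho\,e^{-iq\alpha tP}\Theta(t).$$

The function $\Theta$ is bounded and has bounded gradient. By the IMS formula, applied to small multiples of its real and imaginary parts, it acts boundedly on the form domain of $H$. We may therefore differentiate $\Gamma$. The derivative is the average, over the eigenvectors $\Psi$ of $\rho$, of
$$\mathcal G(\Psi_1,\Psi_2)=\int\big(\nabla\Theta,\mathcal J(\Psi_1,\Psi_2)\big)d\gamma-iq\alpha\langle\Psi_1,P\Theta\Psi_2\rangle .$$
Here $\Psi_2=e^{-itH}\Psi$ and $\Psi_1=e^{iq\alpha tP}\Psi_2$. The product $(\cdot,\cdot)$ is extended bilinearly, and
$$\mathcal J(\Psi_1,\Psi_2)=\tfrac1{2i}\big(\Psi_1^*\nabla\Psi_2-\Psi_2\nabla\Psi_1^*\big)$$
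is the probability current. Both families $\Psi_1,\Psi_2$ make up admissible states, so (18) applies to both.

Adding a real vector field to $\nabla$ does not change $\mathcal J$. In particular, $\mathcal J\,d\gamma$ transforms covariantly under the shifts $W_j$. Also $\mathcal J(\chi\Psi_1,\chi\Psi_2)=\chi^2\mathcal J(\Psi_1,\Psi_2)$ for real $\chi$, and $\sum\chi P\chi=P$ because $P$ is of first order. Hence
$$\mathcal G(\Psi_1,\Psi_2)=\sum\mathcal G(\chi\Psi_1,\chi\Psi_2).$$

*The cell $j$.* Put $\xi_i=W_j^*\chi_j\Psi_i$, and express $X$ and $\Theta$ in the shifted field. Here $\nabla\Theta=iq\Theta\nabla X$. We use
$$W_j^*PW_j=P-\varepsilon^{-1}\pi(K_j'),\qquad \langle\xi_1,\pi(g)\xi_2\rangle=\int\big(g,\mathcal J(\xi_1,\xi_2)\big)d\gamma .$$
The contribution of the cell becomes
$$iq\Big[\int\Theta\,\Big(\nabla X+\frac\varepsilon MK_j',\,\mathcal J(\xi_1,\xi_2)\Big)d\gamma-\alpha\langle\xi_1,P\Theta\xi_2\rangle+O(\varepsilon^2|q|)\|\xi_1\|\|\xi_2\|\Big]. \tag{19}$$
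The last term arises when $\pi(K_j')$ differentiates $\Theta$.

In the first term the leading orders cancel. Indeed, (9) and $|X-a_j|\le\varepsilon$ give
$$\|\nabla X+\varepsilon K_j'/M\|\lesssim\varepsilon^2\big(1+|\varphi(\bar K_j'')|\big).$$
The first term in the bracket is thus bounded by a constant times
$$\varepsilon^2\big\|(1+|\varphi(\bar K_j'')|)\xi_1\big\|\,\|H_0^{1/2}\xi_2\|+(1\leftrightarrow2).$$
For the second term, $|P|\le H_0$ and $\|\nabla\Theta\|\lesssim1$ give
$$|\langle\xi_1,P\Theta\xi_2\rangle|\lesssim\big\|P(\ell+|P|)^{-1/2}\xi_1\big\|\,\big\|(\ell+H_0)^{1/2}\xi_2\big\| .$$
Sum over cells and eigenvectors using the Cauchy–Schwarz inequality. By (6) and (18), the total is $O(\varepsilon^2|q|\sqrt{\ell\Lambda})$.

*The far region.* Here $\|\nabla\Theta\|\lesssim\varepsilon(1+|q|)$. We write $\mathcal J$ with the shifted gradient of (16). By (18), $p_*\lesssim\varepsilon^2\Lambda$ and $p_*\mathrm{Tr}\,\tau_*A\lesssim\Lambda$. The current term is therefore $O(\varepsilon^2(1+|q|)\Lambda)$. Since $|P|\le A$, the momentum term is $O(\varepsilon^2|q|\Lambda)$. Adding the contributions,
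$$|\Gamma'(t)|\lesssim\varepsilon^2\Lambda\,(1+|q|\sqrt\ell). \tag{20}$$

*The initial value.* In the state $\rho$ we have $\bar\Phi=\bar K+\varepsilon\bar G$. Gaussian moment bounds give $\mathbb E(\varepsilon\|\bar G\|)^{2p}\le C_p(\kappa^2\Lambda)^p$ for every $p$. Thus $\varepsilon\|\bar G\|>r/2$ has probability $O(\varepsilon)$. Outside this event, (10) gives $|X|\lesssim\varepsilon(1+|(\bar G,K')|)$. Hence
$$|\Gamma(0)-1|\lesssim\varepsilon(1+|q|). \tag{21}$$

Now fix $|t|\le L$ and put
$$w=\varepsilon|t|,\qquad Q=\kappa^{-1/2}/(1+w).$$
Then $1/\ell\le Q\le\sqrt\ell$. For $|q|\le Q$, (20) and (21) give
$$\|\Theta(t)-e^{iq\alpha tP}\|_\rho^2\le2|1-\Gamma(t)|\lesssim\Lambda\kappa^{1/2}.$$
Replacing $\Theta$ by $e^{iqX}$ costs at most $2p_*^{1/2}$ in norm.

It remains to replace $\alpha P$ by $\hat u$. With $a=q\alpha t=O(\varepsilon\kappa^{-1/2})$,
$$W_0^*e^{iaP}W_0=e^{i\pi(K-K_{-a})/\varepsilon}e^{iaP}.$$
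We have $\mathrm{Tr}\,\rho_TP^2\lesssim\ell$, and $K-K_{-a}=-aK'+O(a^2)$ in $H^1$. Therefore
$$\|e^{iaP}-e^{iqt\hat u}\|_\rho\lesssim|a|\sqrt\ell+a^2/\varepsilon\lesssim\kappa^{1/2}.$$
We conclude that
$$\|e^{iqX(t)}-e^{iqt\hat u}\|_\rho\lesssim\Lambda^{1/2}\kappa^{1/4},\qquad |q|\le Q. \tag{22}$$

### B. From the position to the field

In cell $j$, in terms of the shifted field, $|\Phi(f)-(f,K_X)|\le\varepsilon|\varphi(f)|+C\varepsilon$. Put $h(a)=F((f,K_a))$. Then (6) and (18) give
$$\|F(\Phi(f,t))-h(X(t))\|_\rho\lesssim\varepsilon\Lambda^{1/2}. \tag{23}$$

To compare $h(X(t))$ with $h(t\hat u)$ we truncate the Fourier series of $h$. The derivative $h'$ is bounded in both $L^1$ and $L^\infty$ on $\mathbb R/2\ell\mathbb Z$. Take a Schwartz function $J$ of integral 1 whose Fourier transform is supported in $[-1,1]$, and let $h_Q=h*QJ(Q\,\cdot)$. The Fourier coefficients of $h_Q$ are $O(1/(\ell|q|))$ for $q\ne0$ and vanish for $|q|>Q$. By (22),
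$$\|h_Q(X(t))-h_Q(t\hat u)\|_\rho\lesssim\Lambda^{3/2}\kappa^{1/4}. \tag{24}$$

For the remainder we use the function
$$m(y)=\frac{y-\sin y}{y^3}=\frac12\int_0^1(1-k)^2\cos ky\,dk\ \ge\ \frac c{1+y^2}.$$
It gives the majorant
$$|h-h_Q|(a)\le g(a):=C\int_{\mathbb R}|h'(a-b)|\,m(Qb)\,db .$$
The function $g$ is a trigonometric polynomial with frequencies $|q|\le Q$ and coefficients $O(1/(\ell Q))$. The sum of their moduli is bounded. Both the supremum of $g$ and its integral over a period are $O(1/Q)$.

The Gaussian variable $t\hat u$, taken modulo $2\ell$, has density $O(1/w)$. Consequently
$$\|g(t\hat u)\|_\rho^2\lesssim\mathrm{Tr}\,\rho\,g(t\hat u)\lesssim\frac1{Q(1+w)}=\kappa^{1/2}.$$
Applying (22) to $g$ then gives $\|g(X(t))\|_\rho\lesssim\Lambda^{1/2}\kappa^{1/4}$. So (24) holds with $h$ in place of $h_Q$.

Finally, $(f,K_a)=k_f(a)$ for $|a|\le L$, and $|t\hat u|>L$ has probability $O(\varepsilon^2)$. Since $\Lambda^{3/2}\kappa^{1/4}\lesssim\varepsilon^{\delta/9}$, this and (23) prove (2).

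For (3), take $F(y)=\max(-1,\min(1,y))$. Then $F(k_f)=k_f$, and
$$|\Phi(f)-F(\Phi(f))|\le|\Phi(f)-(f,K_X)|.$$
The cells contribute $O(\varepsilon\Lambda^{1/2})$ to the mean of the right side. By (A1) below, $\mathrm{Tr}\,\rho\,\Phi(f,t)^2\lesssim\ell$. The far region therefore contributes $O(\sqrt{p_*\ell})=O(\kappa\Lambda^{1/2})$. Hence (3) follows from (2), and the Theorem is proved. ∎

### C. The order parameter at $T=0$ and $T\ne0$

After smearing in $x$, Eq. (3) reads
$$\langle\psi(x,t)\rangle=v\int\frac{dy}{\sqrt{2\pi}}\,e^{-y^2/2}\tanh(x-\varepsilon\sigma_Tty)+O(v\varepsilon^{\delta/9}). \tag{25}$$
There are three regimes within $|t|\le\varepsilon^{-2+\delta}$.

- If $\varepsilon t\to0$, the limit is the classical kink.
- If $\varepsilon t$ has a finite nonzero limit, the limiting profile has a strictly smaller slope at the origin.
- If $\varepsilon|t|\to\infty$, the order parameter tends to zero on bounded sets. On the scale $\varepsilon|t|$ its profile is $v\,\mathrm{erf}\big(x/(\sqrt2\,\varepsilon\sigma_T|t|)\big)$.

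In this range the Born approximation is therefore correct precisely for $t\ll\varepsilon^{-1}$, which is $t\ll v/(\omega_0\sqrt\hbar)$ in the original units.

The defect itself survives in all three regimes. Taking $F(y)=e^{iy}$ in (2) shows that the equal-time field has asymptotically the law of an undeformed kink at a random position. The Cauchy–Schwarz inequality also gives correlations at unequal times:
$$\langle F_1(\Phi(f_1,t_1))F_2(\Phi(f_2,t_2))\rangle=\langle F_1(k_{f_1}(t_1\hat u))F_2(k_{f_2}(t_2\hat u))\rangle+O(\varepsilon^{\delta/9}).$$

Temperature enters only through $\sigma_T$. For large $T$, Eq. (1) gives $\sigma_T^2\sim3T/4$. In the original units this is the equipartition value $\langle\hat u^2\rangle\sim k_BT/M_{\rm cl}$, with $M_{\rm cl}=\omega_0^3/(3\lambda)$.

The thermal profile (25) is real and broadens with time, whereas the high-temperature expression of [1] is complex and keeps its shape. The limits are different: we send $\lambda\to0$ at fixed $\hbar$ and temperature, while [1] sends $\hbar\to0$ at fixed physical temperature. In either limit, however, a self-adjoint field has a real mean, so an imaginary part cannot belong to its expectation value.

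## V. Conclusions and outlook

We have shown that the boson-transformed Heisenberg field acts on the kink condensate as $v\tanh(x-t\hat u)$. This holds without cutoffs, at every fixed temperature of the initial meson field, and for times almost as long as $1/\hbar$. It justifies the classical limit found in [1], identifies $\hbar^{-1/2}$ as the time at which that limit fails, and gives the order parameter afterwards.

The result concerns the macroscopic field of a single kink. Unlike the norm approximations of [5,7], it does not resolve the meson fluctuations. We have not optimized the exponent $\delta/9$. Our method stops near $t\sim\varepsilon^{-2}$, where the thermal momentum fluctuations inside the light cone become comparable to the momentum of the kink. Longer times, several kinks, and temperatures comparable to the kink mass are not covered.

## Appendix A

We prove (4) for all $\ell\ge1/\varepsilon$, following Nelson's stability argument [15]. Put $\theta=\ell^{-4}$. Explicitly,
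$$V_s=\int\Big(\tfrac12\varepsilon^2\varphi_s^4-3(1+\varepsilon^2c_s)\varphi_s^2+\tfrac12\varepsilon^{-2}+3c_s+\tfrac32\varepsilon^2c_s^2\Big)\ge-\tfrac92\,\ell\varepsilon^{-2}(1+\varepsilon^2c_s)^2\ge-C\ell^3 .$$
For $s'\le s$ we have $\|\varphi_s\|_{L^4}\le\|\varphi_{s'}\|_{L^4}$ and $c_s\le c_{s'}$. Thus a fraction $\theta$ of the quartic term survives in $V_{s'}-(1-\theta)V_s$. Completing the square gives
$$V_{s'}-(1-\theta)V_s\ge-C\ell^7\log^2(1/s').$$

The standard estimate $\|V-V_{s'}\|_{L^2(\gamma)}\le C\ell s'^{1/8}$ and hypercontractivity for quartic polynomials [15] imply, for $s_n=2^{-n}s$,
$$\gamma(|V-V_{s_n}|>1)\le C\exp(-c\,\ell^{12}2^{n/16}).$$
Let $Y=\theta^{-1}(V-(1-\theta)V_s)$. Decomposing according to the first $n$ with $|V-V_{s_n}|\le1$, we get
$$\int e^{-Y}d\gamma\le e^{2\ell^4}+C\sum_{n\ge1}\exp\big(C\ell^{11}(n+\log\ell)^2-c\,\ell^{12}2^{n/16}\big)\le e^{3\ell^4}.$$

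Since $\omega\ge2$, Gross's logarithmic Sobolev inequality [16] reads $\mathrm{Ent}(|\Psi|^2\gamma\,|\,\gamma)\le\langle\Psi,H_0\Psi\rangle$ for unit vectors $\Psi$. It implies $H_0+Y\ge-\log\int e^{-Y}d\gamma\ge-3\ell^4$. Multiplying by $\theta$ gives (4).

Also $\mathrm{Tr}\,\rho H\lesssim\varepsilon^{-2}+\ell$ and $\varphi(f)^2\lesssim H_0+1$. Equation (4) and the lower bound on $V_s$ then give, for all $t$,
$$\mathrm{Tr}\,\rho\,\Phi(f,t)^2\lesssim\ell\,(1+\varepsilon^2\log\ell)^2. \tag{A1}$$

## Appendix B

We prove (5) and (6). Let $\mu$ and $\gamma_T$ be the laws of $\varphi$ in $\tau$ and $\rho_T$. Then $\mathrm{Ent}(\mu|\gamma_T)\lesssim D(\tau)$. At $T=0$ this follows from Gross's inequality and convexity. At $T>0$, $D/T$ is the quantum relative entropy of $\tau$ with respect to $\rho_T$, which cannot increase under a measurement [17].

Talagrand's inequality [18] states that a measure $\mu$ can be coupled to a Gaussian measure of covariance $\mathcal C$ so that the difference $Z$ satisfies $\mathbb E(Z,\mathcal C^{-1}Z)\le2\,\mathrm{Ent}$. Here $\mathcal C=(2\omega)^{-1}\coth(\omega/2T)\lesssim\omega^{-1}$. This gives (5), and hence the first bound in (6).

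At $T=0$ the other two bounds follow from $|P|\le H_0$. At $T>0$, the second follows from $\frac12\mathrm{Tr}\,\tau H_0-TS(\tau)\ge-C\ell$.

For the third, consider
$$\log\mathrm{Tr}\,\rho_Te^{\theta P}=\sum_k\log\frac{1-e^{-\omega_k/T}}{1-e^{-\omega_k/T+\theta k}} .$$
This function is even in $\theta$, and its second derivative is $O(\ell)$ for $|\theta|\le1/(2T)$. Thus, in $\rho_T$, the event $|P|>y$ has probability at most $2e^{-cy^2/(\ell+y)}$. It follows that $\mathrm{Tr}\,\rho_Te^{O}\le C$ for $O=c'P^2/(\ell+|P|)$ with $c'$ small. The entropy inequality $\mathrm{Tr}\,\tau O\le D/T+\log\mathrm{Tr}\,\rho_Te^O$ completes the proof.

## Appendix C

We show that there are $R,c_1>0$ such that, for large $\ell$, $\min_a\|y-K_a\|\ge r$ implies $\mathcal E_R(y)\ge M+c_1$.

Define $\beta(y)=1-y^2$ for $|y|\le1$ and $\beta(y)=2(|y|-1)$ otherwise. This function is 2-Lipschitz, and $\beta^2\le2U$. By the Cauchy–Schwarz inequality,
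$$\beta(z)^2\le(1+8R^{-2})\big(\beta(y)^2+\tfrac12R^2(y-z)^2\big).$$
Moreover $(y,\mu y)=\min_z\big(\|z'\|^2+R^2\|y-z\|^2\big)$, the minimum being over antiperiodic $z$. For the minimizer,
$$\mathcal E_R(y)\ge\frac{E(z)}{1+8R^{-2}}+\frac{R^2}4\|y-z\|^2,\qquad E(z)=\tfrac12\int\big(z'^2+\beta(z)^2\big).$$

If the assertion failed, there would be $\ell_n\to\infty$ and antiperiodic $z_n$ with $E(z_n)\le M+o(1)$, at distance at least $r/2$ from every $K_a$. Since $\ell_n\to\infty$, there are points at which $\beta(z_n)\to0$. By antiperiodicity we can choose a period at whose left and right ends $z_n$ tends to $-1$ and $+1$ respectively.

Extend $z_n$ from this period to the line by exponential tails, which adds $o(1)$ to the energy. Translate so that $z_n(0)=0$. The Bogomolny identity
$$E(z_n)=M+\tfrac12\int\big(z_n'-\beta(z_n)\big)^2$$
and Gronwall's inequality give $z_n\to\tanh$ in $H^1_{\rm loc}$.

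The energy outside a large interval is therefore small. The bound $\big|\int_{z(x_1)}^{z(x_2)}\beta\big|\le E(z;[x_1,x_2])$ keeps $z_n$ near $\pm1$ there, and then $\beta(z_n)\ge|z_n\mp1|$. Hence $z_n-\tanh\to0$ uniformly and in $L^2(\mathbb R)$. In particular, the ends of the chosen period recede to $\mp\infty$, and $\|z_n-K\|\to0$ on that period. This is a contradiction.

## Appendix D

We remove the volume cutoff. Let $10L\le\ell\le\ell'\le2\ell$ and $I=[-\ell/4,\ell/4]$. We compare the circles of lengths $\ell$ and $\ell'$.

*The states.* Both condensates are Gaussian and have the same mean on $I$. Their $\varphi\varphi$ and $\pi\pi$ covariances are alternating sums of images of the kernels on the line. Those kernels have symbols analytic in $|\mathrm{Im}\,k|<2$, so away from the origin they are smooth and decay exponentially. The covariances on the two circles thus differ by $O(e^{-c\ell})$, with all derivatives, on $[-\ell/3,\ell/3]^2$.

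Multiply each difference by a smooth cutoff in both variables, equal to 1 on $I$. The result can be written as $\sum_nb_n\,y_n\otimes y_n$, with $\|y_n\|_{H^1}=1$ and $\sum|b_n|\lesssim e^{-c\ell}$. Its positive and negative parts are the covariances of two small classical Gaussian noises.

Average each state over Weyl shifts by the appropriate noise. The two averaged states then have the same characteristic functional on $I$. A shift by Cauchy data $y$ moves the state by $O(\|y\|_{H^1})$ in trace norm, so each averaging costs $O(e^{-c\ell})$.

*The dynamics.* Write $e^{itH}$ by the Trotter formula. In each factor, approximate $V$ in $L^2(\gamma)$ by a Riemann sum of Wick polynomials of fields with a compactly supported mollifier. Use the same mollifier on both circles, and the same grid near $I$. These approximations converge strongly.

Each free step enlarges the localization region of an observable at unit speed. Each interaction step enlarges it by at most the diameter of the mollifier, which is sent to zero first. The approximants to $F(\Phi(f,t))$ are therefore the same finite products of bounded continuous functions of linear fields supported in $I$, on both circles. Their expectations are determined by the characteristic functional on $I$.

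Truncating $K'$ to $I$ changes $F(k_f(t\hat u))$ by $O(e^{-c\ell})$ in $\|\cdot\|_\rho$. Thus all expectations of bounded observables used in this paper differ by $O(e^{-c\ell})$ between the two circles.

This bound depends on $F(\Phi(f,t))$ only through $\sup|F|$. The two laws of $\Phi(f,t)$ are therefore $O(e^{-c\ell})$ apart in total variation. By (A1), their means are also exponentially close.

Summing over successive doublings of $\ell$ shows that the limits $\ell\to\infty$ exist. They differ from the values at $\ell=10L$ by $O(e^{-cL})$.
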